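\documentclass[english]{smfart}
\usepackage[english]{babel}
\usepackage{smfthm}
\usepackage{amssymb}
\usepackage{euscript}
\usepackage[all]{xypic}

\newcommand{\Sh}{{\mathrm{Sh}}}
\newcommand{\rd}{{\mathrm{red}}}
\newcommand{\an}{{\mathrm{an}}}
\newcommand{\scr}[1]{\EuScript{#1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\scr{O}}
\newcommand{\W}{\scr{W}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ip}[1]{\langle #1 \rangle}

\title{A Short Construction of the Overconvergent Shimura Lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frontmatter

\begin{abstract}
  We give an elementary proof of Ramsey's theorem that the Shimura
  lifting extends uniquely to a rigid-analytic map of reduced cuspidal
  eigencurves.  The proof uses no analytic continuation of eigenforms,
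  no irreducible components, and no comparison theorem for
  eigenvarieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The following theorem is due to Shimura \cite{shimura}, the level of
the lift having been determined by Niwa \cite{niwa} and Cipra
\cite{cipra}.

\begin{theo}\label{classicallift}
  Let $k\geq 5$ be odd.  Suppose that a nonzero cusp form $F$ of
  weight $k/2$, level $4M$ and character $\chi$ has eigenvalue
  $\alpha_\ell$ under $T_{\ell^2}$ for each prime $\ell\nmid 2M$ and
  under $U_{\ell^2}$ for each prime $\ell\mid 2M$.  Then the
  $\alpha_\ell$ are the eigenvalues of $T_\ell$ and $U_\ell$ on a
  normalized cuspidal eigenform of weight $k-1$, level $2M$ and
  character $\chi^2$.
\end{theo}

Fix an odd prime $p$ and a positive integer $N$ prime to $p$.  Write
$\wt{D}$ for the cuspidal eigencurve of half-integral weight and tame
level $4N$ (\cite{hieigencurve}), and $D$ for that of integral weight
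and tame level $2N$ (\cite{colmaz}, \cite{buzzardeigenvarieties}).  In
\cite{ramsey}, Ramsey proved that Theorem \ref{classicallift} is
interpolated by a unique map $\Sh:\wt{D}_\rd\longrightarrow D_\rd$.
We give a simpler proof of his result, which is stated in full as
Theorem \ref{maintheorem}.

Ramsey adapts Chenevier's method \cite{chenevier}, which passes through
a chain of divisibilities between Fredholm determinants.  General
interpolation theorems have since been proved by Bella\"iche and
Chenevier \cite{bc}, Hansen \cite{hansen}, and Johansson and Newton
\cite{jn}.  The last of these gives the shortest earlier route that we
know.  It embeds two eigenvarieties in a third, and produces a map on
the Zariski closure of the classical points.  One must still show that
this closure is all of $\wt{D}$, and the existing proof of that rests
on two substantial theories.  One is the control theorem of
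\cite{hieigencurve}, proved by Kassaei's analytic continuation and
gluing \cite{kassaei} and extended to cusp forms in \cite{ramsey}.  The
other is Conrad's theory of irreducible components \cite{conrad},
with its consequences for Fredholm hypersurfaces and eigenvarieties.

We use neither theory, and no interpolation theorem.  In Section
\ref{forms} we observe that the compactness of $U_{p^2}$ already forces
cuspidal eigenforms of bounded slope to be classical in a sequence of
large weights.  In Section \ref{density} an estimate for power series
on a disc shows that a function on $\wt{D}_\rd$ is determined by its
values at classical points.  In Section \ref{interpolation} we apply
this to Fredholm determinants to lift every point of $\wt{D}$, after
which the map can be written down.  Apart from Theorem
\ref{classicallift} and basic facts about overconvergent forms, we
import only the constructions of the two eigencurves.

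\section{Modular forms of half-integral weight}\label{forms}

We normalize $|p|=1/p$.  Points of rigid spaces are
$\overline{\Q}_p$-valued unless another field is named.  Let $\W$ be
the space of continuous characters of $\Z_p^\times$, let $\tau$ be the
Teichm\"uller character, and write $\lambda\tau^j$ for the weight
$x\mapsto x^\lambda\tau(x)^j$.  The connected component $\W^i$ that
contains $\tau^i$ is the union of the closed discs
$$\W^i_n=\{\kappa\in\W^i : |\kappa(1+p)-1|\leq p^{-1/p^{n-1}}\},
\qquad n\geq 1.$$

We recall the definitions of \cite{hieigencurve}, Sections 2--6.  Let
$K$ be a finite extension of $\Q_p(\zeta_{4Np})$ and let
$Y=X_1(4Np)^\an_K$.  Let $v$ be the truncated valuation of the Hasse
invariant.  For rational $r$, let $Y_r$ be the connected component of
the affinoid $\{v\leq r\}$ that contains the cusp $\infty$.  With
$\theta=\sum_{n\in\Z}q^{n^2}$, let $\scr{L}$ be the invertible sheaf of
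functions $G$ for which $G\theta$ is holomorphic and vanishes at the
cusps.  (In Ramsey's notation it is $\OO(\Sigma_{4Np}-C_{4Np})$.)

There is a fixed sequence $r_1\geq r_2\geq\cdots$ of positive rational
numbers such that, for $\kappa=\tau^i\kappa'\in\W^i_n(K)$ and
$0<r\leq r_n$, the Banach space of overconvergent cusp forms of weight
$\kappa$ is
$$\wt{S}_\kappa(r)=H^0(Y_r,\scr{L})^{\tau^i}\cdot\theta E^*_{\kappa'}.$$
The superscript denotes an eigenspace for the diamond operators at $p$,
and we identify forms with their $q$-expansions.  The series
$E^*_{\kappa'}$ is the $p$-deprived Eisenstein series with constant
term $1$.  It equals $1$ if $\kappa'$ is trivial, and it is a classical
form on $\Gamma_0(p)$ if $\kappa'$ is a positive integer divisible by
$p-1$.

The Hecke operators and the tame diamond operators act on
$\wt{S}_\kappa(r)$.  The operator $U_{p^2}$ is compact, that is, a
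limit in norm of operators of finite rank, and it sends $\sum a_nq^n$
to $\sum a_{p^2n}q^n$.  The classical cusp forms of weight
$\lambda+\frac12$ and level $4Np$ with character $\tau^j$ at $p$ embed
equivariantly in $\wt{S}_{\lambda\tau^j}(r)$.  When $p-1$ divides
$\lambda$, this embedding is the identity on $q$-expansions.

Fix $i$, and put
$$w=12(p-1),\qquad \kappa_m=(mw)\tau^i\in\W^i_1\quad(m\geq 0).$$

\begin{prop}\label{classicality}
  Fix $0<r\leq r_1$ and $\delta>0$.  There is an $m_0$, independent of
  $K$, with the following property.  If $m\geq m_0$ and
  $F\in\wt{S}_{\kappa_m}(r)$ satisfies $U_{p^2}F=\alpha F$ with
  $|\alpha|\geq\delta$, then $F$ is a classical cusp form.
\end{prop}

\begin{proof}
  We are free to decrease $r$.  Let $E$ be the Eisenstein series of
  level one and weight $w$ with constant term $1$.  As
  $E\equiv 1\pmod p$, it lifts the twelfth power of the Hasse
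  invariant.  Taking $r<1/12$, we therefore have
  $\{v\leq r\}=\{|E|\geq p^{-12r}\}$, where absolute values of forms
  are measured on semistable models.

  The substitution $q\mapsto q^p$ preserves overconvergence, by the
  theory of the canonical subgroup (\cite{katz}, Chapter 3).  So for
  small $r$ the series $e=E(q)/E(q^{p^2})$ is an analytic function on
  $Y_r$, fixed by the diamond operators.  The $q$-expansion principle
  gives $|e-1|\leq 1/p$ on $Y_0$.  The affinoid
  $\{|e-1|\geq 1\}\subseteq Y_r$ thus misses $Y_0$, and by the maximum
  principle $|E|$ is bounded on it by a constant less than $1$.  After
  decreasing $r$ again, we have $|e|=1$ on $Y_r$.

  Put $B=\wt{S}_{\kappa_0}(r)$.  We give it the norm induced by a
  Banach module norm on $H^0(Y_r,\scr{L})$ over $\OO(Y_r)$ with its
  supremum norm, so that multiplication by $e$ has norm at most $1$.
  Since $E^*_{mw}/E^m$ is analytic on $Y_r$ and fixed by the diamond
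  operators, division by $E^m$ maps $\wt{S}_{\kappa_m}(r)$ into $B$.
  The identity of $q$-series
  $$U_{p^2}(E^mH)=E^mU_{p^2}(e^mH)$$
  shows that it carries $U_{p^2}$ to the operator
  $\Phi_m=U_{p^2}\circ e^m$ on $B$.  It carries the classical cusp
  forms onto a finite-dimensional $\Phi_m$-stable subspace
  $L_m\subseteq B$, and $L_m\subseteq L_{m+1}$ because $E$ is
  classical.

  We claim that $\bigcup L_m$ is dense in $B$.  The usual level one
  forms $E_4$ and $\Delta$ satisfy $\max(|E_4|,|\Delta|)=1$
  everywhere.  Hence $E_4^{3(p-1)}/E$ and $\Delta^{p-1}/E$ define a
  finite map from the affine curve $\{E\neq 0\}$ to $\A^2$, under which
  $\{v\leq r\}$ is the preimage of the polydisc of radius $p^{12r}$.
  Polynomials are dense among the functions on a polydisc.  So the
  algebraic sections of $\scr{L}$ on $\{E\neq0\}$ are dense among the
  sections on $\{v\leq r\}$, and therefore among the sections on its
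  connected component $Y_r$.  The same holds after projecting to
  $\tau^i$-eigenspaces.  If $G$ is such an algebraic section, then
  $G\theta E^m$ is a classical cusp form for large $m$.  This proves
  the claim.

  By compactness and the claim, there are an $m_0$ and an operator
  $U'$ on $B$ with
  $$U'(B)\subseteq L_{m_0},\qquad \|U_{p^2}-U'\|<\delta.$$
  We choose these over $\Q_p(\zeta_{4Np})$ and extend scalars to $K$.
  For $m\geq m_0$, the operators $\Phi_m$ and $(U_{p^2}-U')\circ e^m$
  induce the same endomorphism of the Banach space $B/L_m$, and its
  norm is less than $\delta$.  It multiplies the class of $F/E^m$ by
  $\alpha$, so this class is zero.
\end{proof}

\begin{rema}
  The density of $\bigcup L_m$ is a weak form of Katz's expansions
  \cite{katz}, and twisting by $e$ is Coleman's device \cite{coleman}.
  Wan \cite{wan} combined the two to bound Newton polygons uniformly in
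  the weight; see \cite{vonk} for small primes.  Proving classicality
  by bounding an operator modulo the classical forms is also a familiar
  plan, followed for instance in \cite{howe}.  The control theorem of
  \cite{hieigencurve} gives the explicit slope bound $2\lambda-1$ in
  weight $\lambda+\frac12$, but we shall not need an explicit bound.
\end{rema}

\section{The two eigencurves}\label{eigencurves}

Let $\TT$ be the set of symbols $T_\ell$ ($\ell\nmid 2Np$), $U_\ell$
($\ell\mid 2Np$) and $\ip{d}_{2N}$.  Let $\wt{\TT}$ be the
corresponding set of symbols $T_{\ell^2}$, $U_{\ell^2}$ and
$\ip{d}_{4N}$.  For $X=\W^i_n$, let $S_X$ and $\wt{S}_X$ be the Banach
$\OO(X)$-modules of families of $r_n$-overconvergent cusp forms, of
integral weight and tame level $2N$ and of half-integral weight and
tame level $4N$ respectively.  The fiber of $\wt{S}_X$ at $\kappa$ is
$\wt{S}_\kappa(r_n)$.

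Buzzard's construction turns these modules into eigencurves $D$,
$\wt{D}$ and spectral curves $Z$, $\wt{Z}$ over $\W$.  We write
$\kappa_x$ for the weight of a point $x$, and a subscript $X$ for the
part lying over $X$.  We use the following facts from Sections 2--5 of
\cite{buzzardeigenvarieties}.  They and Lemma \ref{values} are stated
for $D$, and hold equally for $\wt{D}$, with $\wt{\TT}$ and $U_{p^2}$
in place of $\TT$ and $U_p$.

\begin{itemize}
\item[(a)] Each $t\in\TT$ defines an analytic function on $D$.  The map
  $x\mapsto(t(x))_{t\in\TT}$ is a bijection from the points of weight
  $\kappa\in X$ to the systems of eigenvalues, with nonzero
  $U_p$-eigenvalue, that occur in the fiber of $S_X$ at $\kappa$ over a
  finite extension of $\Q_p$.
\item[(b)] A compact endomorphism $u$ of $S_X$ has a Fredholm
  determinant $\det(1-uT\mid S_X)$, which is analytic on $X\times\A^1$.
  The reciprocal zeros of its specialization at $\kappa$ are the
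  nonzero eigenvalues of $u$ on the fiber at $\kappa$, and their
  eigenspaces are finite-dimensional.  For $u=U_p$ its zero locus is
  $Z_X$.
\item[(c)] The map $\pi:D\longrightarrow Z\subseteq\W\times\A^1$ sends
  $x$ to $(\kappa_x,U_p(x)^{-1})$.  Over each member $V$ of an
  admissible affinoid cover of $Z$, the space $D$ is the spectrum of a
  finite $\OO(V)$-algebra generated by $\TT$.
\end{itemize}

By (c), the map $\pi$ is finite and the coherent sheaf $\pi_*\OO_D$ is
generated by the monomials in $\TT$.  Hence for every affinoid open
$\Omega\subseteq\W\times\A^1$,
\begin{equation}\label{generation}
  \text{$\OO(\pi^{-1}\Omega)$ is spanned over $\OO(\Omega)$ by finitely
  many monomials in $\TT$.}
\end{equation}

\begin{lemm}\label{values}
  Every polynomial $h\in\OO(X)[\TT]$ is bounded as a function on $D_X$.
  The reciprocal zeros of $\det(1-hU_pT\mid S_X)$ at $\kappa\in X$ are
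  the nonzero values of $hU_p$ at the points of $D$ of weight $\kappa$.
  In particular, $D\longrightarrow Z$ is surjective.
\end{lemm}

\begin{proof}
  By (a), the values of $h$ are eigenvalues on fibers of $S_X$, so they
  are bounded by the operator norm of $h$.  Conversely, an eigenspace
  of the compact operator $hU_p$ for a nonzero eigenvalue is
  finite-dimensional and $\TT$-stable.  After a finite extension of
  scalars it contains an eigenform for $\TT$, whose $U_p$-eigenvalue
  cannot vanish.  Now apply (a) and (b).
\end{proof}

Define a homomorphism $h\mapsto\wt{h}$ from $\Q_p[\TT]$ to
$\Q_p[\wt{\TT}]$ by
$$T_\ell\longmapsto T_{\ell^2},\qquad U_\ell\longmapsto U_{\ell^2},
\qquad \ip{d}_{2N}\longmapsto\ip{d^2}_{4N}.$$
(The class of $d$ modulo $2N$ determines that of $d^2$ modulo $4N$.)

\begin{defi}
  A point $z$ of $D$ is a \emph{lift} of a point $x$ of $\wt{D}$ if
  $\kappa_z=\kappa_x^2$ and $t(z)=\wt{t}(x)$ for all $t\in\TT$.  The
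  point $x$ is \emph{classical} if its weight and eigenvalues are those
  of a classical cuspidal eigenform of level $4Np$ and weight at least
  $5/2$.
\end{defi}

\begin{lemm}\label{classicalpoints}
  A point of $\wt{D}$ has at most one lift, and every classical point
  has one.
\end{lemm}

\begin{proof}
  Uniqueness follows from (a).  Classical cusp forms of both kinds are
  global sections of line bundles on modular curves over $\Q$.  Their
  Hecke and diamond operators are defined algebraically, and over $\C$
  they are the usual ones (see \cite{mfhi} for half-integral weight).
  A field isomorphism $\overline{\Q}_p\cong\C$ therefore transports
  Theorem \ref{classicallift} to $\overline{\Q}_p$.

  Let $x$ come from an eigenform of weight $\lambda+\frac12$ and
  character $\chi\tau^j$, where $\chi$ is a character modulo $4N$.  The
  theorem gives a cuspidal eigenform of weight $2\lambda$, level $2Np$
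  and character $\chi^2\tau^{2j}$, with the same Hecke eigenvalues.  As
  an overconvergent form it has weight $(\lambda\tau^j)^2$ and tame
  character $\chi^2$, so by (a) it defines a lift of $x$.
\end{proof}

\section{A density result}\label{density}

Fix $X=\W^i_n$ with $n\geq 2$.  In the coordinate
$$s(\kappa)=\frac{\kappa(1+p)-1}{12p},$$
the affinoid $X$ is a disc $|s|\leq R$ with $R\in p^{\Q}$ and $R>1$.
Any given weight in $\W^i$ satisfies $|s|<R$ once $n$ is large.  Since
$(1+p)^w$ is a topological generator of $1+12p\Z_p$, the numbers
$s(\kappa_m)$ with $m\geq m_0$ form a dense subset of $\Z_p$ for every
$m_0$.

We begin with a $p$-adic version of the two-constants theorem of
complex analysis.  Its proof is the standard interpolation series of
Mahler and Amice (see \cite{amice}).  In the next two lemmas,
$1\leq\rho<R$ and $M$ is a positive integer.

\begin{lemm}\label{twoconstants}
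  If $c\in\OO(X)$ satisfies $|c|\leq 1$ on $X$ and $|c(s)|\leq(pR)^{-M}$
  for $s\in\Z_p$, then $|c(s)|\leq(\rho/R)^M$ for $|s|\leq\rho$.
\end{lemm}

\begin{proof}
  On $X$, the polynomial $s(s-1)\cdots(s-j+1)$ differs from $s^j$ by at
  most $R^{j-1}$.  So these polynomials, like the $s^j$, form an
  orthogonal basis of $\OO(X)$, and
  $$c=\sum_{j\geq 0}a_j\,s(s-1)\cdots(s-j+1),\qquad |a_j|\leq R^{-j}.$$
  We have $j!\,a_j=\sum_{l=0}^j(-1)^{j-l}\binom{j}{l}c(l)$ and
  $|j!|\geq p^{-j}$, whence $|a_j|\leq R^{-M}$ for $j\leq M$.  The two
  bounds together give $|a_j|\rho^j\leq(\rho/R)^M$ for every $j$.
\end{proof}

\begin{lemm}\label{spectral}
  Let $u\in\OO(X)[\wt{\TT}]$ be a multiple of $U_{p^2}$ with $|u|\leq1$
  on $\wt{D}_X$.  Suppose that, for all large $m$, we have
  $|u|\leq(pR)^{-M}$ at all points of weight $\kappa_m$.  Then
  $|u(x)|\leq(\rho/R)^M$ whenever $|s(\kappa_x)|\leq\rho$.
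\end{lemm}

\begin{proof}
  Write $\det(1-uT\mid\wt{S}_X)=1+\sum_{j\geq1}c_jT^j$ and let $b>0$.
  By Lemma \ref{values} and the Newton polygon, $|u|\leq b$ at all
  points of weight $\kappa$ if and only if $|c_j(\kappa)|\leq b^j$ for
  all $j$.  Thus $|c_j|\leq1$ on $X$, and by continuity
  $|c_j|\leq(pR)^{-Mj}$ on $\Z_p$.  Lemma \ref{twoconstants} gives
  $|c_j(\kappa_x)|\leq(\rho/R)^{Mj}$ for all $j$, as required.
\end{proof}

\begin{prop}\label{identity}
  Let $f$ be an analytic function on $\wt{D}_{X,\rd}$ that vanishes at
  the classical points.  Then $f(x)=0$ whenever $|s(\kappa_x)|<R$.
\end{prop}

\begin{proof}
  Put $\rho=\max(1,|s(\kappa_x)|)$, and choose an integer $a$ so that
  $\phi=p^aU_{p^2}$ satisfies $|\phi|\leq1$ on $\wt{D}_X$.  Choose $M$
  with
  $$(\rho/R)^M<|\phi(x)|,$$
  and put $\delta=(pR)^{-M}$.  The region $V=\{|\phi|\geq\delta\}$ of
  $\wt{D}_{X,\rd}$ contains $x$, and it is the preimage of the product
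  of $X$ with a closed disc about $0$ in $\A^1$.  Functions on this
  product pull back to series $\sum g_j\phi^{-j}$ with $g_j\in\OO(X)$
  and $\|g_j\|\delta^{-j}\to0$.  By (\ref{generation}), $f|_V$ is a
  finite sum of such series multiplied by monomials in $\wt{\TT}$, and
  each monomial is bounded on $\wt{D}_X$.  After multiplying $f$ by a
  power of $p$, we thus have a convergent expansion
  $$f|_V=\sum_{j\geq0}h_j\phi^{-j},\qquad h_j\in\OO(X)[\wt{\TT}],\qquad
  |h_j|\leq\delta^j\text{ on all of }\wt{D}_X.$$

  For $\nu\geq1$ put
  $$u_\nu=\sum_{j<\nu}h_j\phi^{\nu-j}\in\OO(X)[\wt{\TT}].$$
  This is a multiple of $U_{p^2}$, and $|u_\nu|\leq1$ on $\wt{D}_X$.
  We claim that $|u_\nu(y)|\leq\delta^\nu$ for every point $y$ of
  weight $\kappa_m$ with $m$ large.  If $|\phi(y)|<\delta$, each term
  obeys this bound.  Otherwise $y$ lies in $V$ and is classical, by
  Proposition \ref{classicality} with $p^a\delta$ in place of $\delta$.
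  Then $f(y)=0$, so
  $$u_\nu(y)=-\sum_{j\geq\nu}h_j(y)\phi(y)^{\nu-j},$$
  and again each term has absolute value at most $\delta^\nu$.

  Lemma \ref{spectral}, with $M\nu$ in place of $M$, now gives
  $|u_\nu(x)|\leq(\rho/R)^{M\nu}$.  By the choice of $M$, we conclude
  that $f(x)=\lim_{\nu}u_\nu(x)\phi(x)^{-\nu}=0$.
\end{proof}

\begin{rema}
  The truncations $u_\nu$ are modelled on the coefficients of the
  Fredholm resolvent in \cite{serre}.
\end{rema}

\section{Construction of the lifting}\label{interpolation}

Let $\mathbf{2}:\W\longrightarrow\W$ be the squaring map.  It is
finite, since it carries each $\W^i_n$ isomorphically onto $\W^{2i}_n$.
We first lift points.  The use of the operators $(1+h)U_p$ to separate
systems of eigenvalues goes back to Coleman and Mazur (\cite{colmaz},
Chapter 7), and it also appears in \cite{chenevier} and \cite{ramsey}.

\begin{prop}\label{alllift}
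  Every point $x$ of $\wt{D}$ has a lift.
\end{prop}

\begin{proof}
  Choose $X=\W^i_n$ as in Section \ref{density} with $|s(\kappa_x)|<R$,
  and let $X'=\W^{2i}_n$.  Call $h\in\Q_p[\TT]$ \emph{small} if $|h|<1$
  on $D_{X'}$ and $|\wt{h}|<1$ on $\wt{D}_X$.  For small $h$, put
  $u=(1+h)U_p$ and $P(\kappa,T)=\det(1-uT\mid S_{X'})$.  The function
  $\wt{u}$ has no zeros on $\wt{D}_X$, so
  $$f(y)=P\bigl(\kappa_y^2,\wt{u}(y)^{-1}\bigr)$$
  is analytic there.  It vanishes at every point that has a lift, by
  Lemma \ref{values}, and hence at every classical point.  Proposition
  \ref{identity} gives $f(x)=0$.  By Lemma \ref{values} again, some
  point $z$ of $D$ of weight $\kappa_x^2$ satisfies
  \begin{equation}\label{match}
    (1+h(z))\,U_p(z)=(1+\wt{h}(x))\,U_{p^2}(x).
  \end{equation}
  As $h$ is small, $z$ belongs to the set $\Lambda$ of points of weight
  $\kappa_x^2$ with $|U_p(z)|=|U_{p^2}(x)|$.  This set does not depend
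  on $h$.  It is finite, because $\pi$ is finite and a nonzero entire
  series has only finitely many zeros of a given absolute value.

  Suppose that no $z\in\Lambda$ is a lift of $x$.  The $\Q_p$-vector
  space $\Q_p[\TT]$ is not a finite union of proper subspaces, so it
  contains an $h_0$ with $h_0(z)\neq\wt{h}_0(x)$ for all $z\in\Lambda$.
  By Lemma \ref{values}, $h=p^ah_0$ is small for all large $a$.  Hence
  a single $z\in\Lambda$ satisfies (\ref{match}) for two values of $a$.
  Both sides of (\ref{match}) are affine functions of $p^a$, so
  $U_p(z)=U_{p^2}(x)\neq0$ and $h_0(z)=\wt{h}_0(x)$.  This contradicts
  the choice of $h_0$.
\end{proof}

We can now prove Ramsey's theorem.

\begin{theo}\label{maintheorem}
  Let $p$ be an odd prime and $N$ a positive integer prime to $p$.  The
  cuspidal eigencurves and spectral curves $\wt{D}$, $\wt{Z}$ of tame
  level $4N$ and $D$, $Z$ of tame level $2N$ fit into exactly one
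  commutative diagram of rigid spaces
  $$\xymatrix{ \wt{D}_\rd \ar[r]^{\Sh}\ar[d] & D_\rd\ar[d] \\
    \wt{Z}_\rd\ar[r]^g\ar[d] & Z_\rd\ar[d] \\
    \W\ar[r]^{\mathbf{2}} & \W }$$
  that has the canonical vertical maps and the following properties.
  \begin{itemize}
  \item[(i)] On points, $\mathbf{2}(\kappa)=\kappa^2$ and
    $g(\kappa,\alpha)=(\kappa^2,\alpha)$.
  \item[(ii)] Let $L/\Q_p$ be complete and discretely valued, and let
    $x\in\wt{D}(L)$ be the system of eigenvalues of a classical
    cuspidal eigenform $F$ of level $4Np$, character $\chi\tau^j$ and
    weight $k/2$, with $k\geq5$.  Then $\Sh(x)$ is the system of
    eigenvalues of the Shimura lift of $F$.
  \end{itemize}
\end{theo}

\begin{proof}
  We use repeatedly that functions on a reduced rigid space, and maps
  out of it, are determined by their values at points.

  Write $x'$ for the lift of a point $x$.  Let
  $\psi:\wt{D}_\rd\longrightarrow\W\times\A^1$ be the finite map
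  $x\mapsto(\kappa_x^2,U_{p^2}(x)^{-1})$, so that
  $\psi(x)=\pi(x')\in Z$.  Since $\wt{D}\longrightarrow\wt{Z}$ is
  surjective, $\mathbf{2}\times\mathrm{id}$ sends every point of
  $\wt{Z}$ into $Z$.  It therefore induces the unique map $g$
  satisfying (i).

  Let $\Omega\subseteq\W\times\A^1$ be an affinoid open, and consider
  the homomorphisms
  $$\OO(\pi^{-1}\Omega)\longleftarrow\OO(\Omega)[\TT]\longrightarrow
  \OO(\psi^{-1}\Omega).$$
  The left one is the natural map, which is surjective by
  (\ref{generation}).  The right one is $\psi^*$ on coefficients and
  sends $t$ to $\wt{t}$.  For $x\in\psi^{-1}\Omega$, the right image of
  a polynomial takes at $x$ the value that its left image takes at
  $x'$.  As $\psi^{-1}\Omega$ is reduced, the right homomorphism kills
  the kernel of the left one.  We obtain a map of affinoids
  $\psi^{-1}\Omega\longrightarrow\pi^{-1}\Omega$, given on points by
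  $x\mapsto x'$.  These maps agree on overlaps, so they glue to a map
  $\wt{D}_\rd\longrightarrow D$, which factors through a map $\Sh$ to
  $D_\rd$.

  By construction the diagram commutes and $\Sh^*t=\wt{t}$ for all
  $t\in\TT$.  For $x$ as in (ii), the point $\Sh(x)$ thus has weight
  $(k-1)\tau^{2j}$, tame character $\chi^2$, and the Hecke eigenvalues
  of $F$.  This is the system of eigenvalues of the Shimura lift of
  $F$, which proves (ii).

  Finally, suppose that $\Sh_1$ also fits into the diagram and
  satisfies (ii).  For $t\in\TT$, the function $\Sh_1^*t-\wt{t}$ on
  $\wt{D}_\rd$ vanishes at the classical points.  Proposition
  \ref{identity}, applied over each $\W^i_n$ with $n\geq2$, shows that
  it vanishes everywhere.  So $\Sh_1(x)$ is the lift of $x$ for every
  $x$, and $\Sh_1=\Sh$.
\end{proof}

\end{document}
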